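\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}_{\aleph_1}}
\newcommand{\Cz}{\mathcal{C}_{\aleph_0}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ev}[1]{[\![#1]\!]}
\newcommand{\pos}{\langle a\rangle}
\newcommand{\nec}{[a]}

\begin{document}

\title[$\aleph_1$ and the modal $\mu$-calculus, without games]
{$\aleph_1$ and the modal $\mu$-calculus, without games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Gouveia and Santocanale showed how to compute, from a formula
  $\phi(x)$ of the modal $\mu$-calculus, a formula of a syntactic
  fragment $\C(x)$ that is equivalent to $\phi(x)$ exactly when
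  $\phi(x)$ is $\kappa$-continuous for some regular cardinal $\kappa$.
  We give a short proof of this theorem. We first write $\phi(x)$, up
  to equivalence, as a box-free formula applied to formulas that begin
  with a box. We then evaluate it on the product of a model with the
  ordered set $\kappa$. There, if $x$ is confined to boundedly many
  layers, a formula that begins with a box behaves as if $x$ were
  false. The theorem follows by monotonicity. The only tools are the
  Knaster--Tarski theorem and invariance under bisimulation.
\end{abstract}

\maketitle

\section{Introduction}

The modal $\mu$-calculus \cite{Kozen} adds least and greatest
fixed-points to modal logic. A formula $\phi(x)$, positive in $x$,
defines a monotone map on the subsets of any model. If this map
preserves $\kappa$-directed unions, where $\kappa$ is an infinite
regular cardinal, then its least fixed-point is reached within
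$\kappa$ iterations. It is therefore useful to recognize from the
syntax the formulas that have this property on all models, the
\emph{$\kappa$-continuous} formulas.

Fontaine \cite{Fontaine08} did so for $\kappa=\aleph_0$, by means of a
fragment $\Cz(x)$. Gouveia and Santocanale \cite{GS} dealt with all
the other cardinals by means of a larger fragment $\C(x)$. They proved
that \emph{from each $\phi(x)$ one can construct a formula of $\C(x)$
  to which $\phi(x)$ is equivalent if and only if it is
  $\kappa$-continuous for some $\kappa$}. It follows that this
property is decidable and that all uncountable regular cardinals
determine the same class of formulas. We reprove this theorem and
these two consequences. The applications to closure ordinals given in
\cite{GS} are not revisited.

The hard direction is proved in \cite[\S5]{GS} in three stages.
Occurrences of variables are classified by paths in a digraph attached
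to the formula, and a normalization removes one class of them. Next,
the closure of the normalized formula is compared with the closure of
its flattening, in which the occurrences of $x$ under a box have been
replaced by $\bot$. Finally, a winning strategy is transferred between
the parity games of the two formulas, played on a tree in which every
successor has $\kappa$ copies. The closest other result is due to
Fontaine and Venema \cite{FV}, see also \cite{FontaineThesis}. They
show that the same fragment captures the finite width property, and
their proof goes through modal automata and acceptance games.

Our proof replaces the three stages with two short lemmas. The first
says that \emph{every formula is equivalent to a box-free formula in
  which formulas of the form $\nec\psi$ have been substituted for free
  variables}. The second says that \emph{in the product of a model
  with $(\kappa,\leq)$, if $x$ is false from some layer on, then
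  $\nec\psi$ implies $\nec\psi[\bot/x]$}. Since the outermost boxes
have become arguments of a monotone map, we may replace them without
looking at the fixed-points that surround them. This is why no
digraphs, closures, trees, automata or strategies are needed.

Several ingredients come from the works just mentioned. The plan of
putting $\bot$ for $x$ under boxes, and of justifying this by copying
successors until some copy avoids $x$, is that of \cite{GS}, which
builds on \cite{Fontaine08}; compare also \cite{FV}. Our first lemma
rests on a form of the classical diagonal identity for fixed-points
\cite{AN}, which also underlies the normalization in \cite{GS}. For
the easy direction we condense into one induction the argument of
\cite[\S\S2--3]{GS}, which goes back to \cite{San}. Our contribution
is the route through the two lemmas.

Sections~\ref{sec:maps} and~\ref{sec:logic} recall what we need about
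monotone maps and about the logic. Section~\ref{sec:fragment} contains
the proof.

\section{Continuous maps and fixed-points}
\label{sec:maps}

Throughout, $\kappa$ is an infinite regular cardinal, and an ordinal
is identified with the set of smaller ordinals.

\begin{defi}
  A poset is \emph{$\kappa$-directed} if each of its subsets of
  cardinality less than $\kappa$ has an upper bound in it. A map
  $f:P(W)\to P(W)$ is \emph{$\kappa$-continuous} if
  $f(\bigcup\mathcal I)=\bigcup_{S\in\mathcal I}f(S)$ for every
  $\mathcal I\subseteq P(W)$ that is $\kappa$-directed under
  inclusion.
\end{defi}

A $\kappa$-continuous map is monotone. By regularity, the terms of an
increasing sequence $(S_\alpha)_{\alpha<\kappa}$ form a
$\kappa$-directed set.

By the Knaster--Tarski theorem \cite{Tarski}, a monotone map
$f:P(W)\to P(W)$ has a least fixed-point $\mu_Z.f(Z)$, which is
included in every $Z$ with $f(Z)\subseteq Z$. Dually, it has a
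greatest fixed-point $\nu_Z.f(Z)$, which includes every $Z$ with
$Z\subseteq f(Z)$. We let $Q$ range over $\{\mu,\nu\}$.

\begin{lem}
  \label{lem:diagonal}
  Let $f:P(W)\times P(W)\to P(W)$ be monotone and let
  $m:=Q_Z.f(Z,Z)$. Then $m=Q_Z.f(Z,m)$.
\end{lem}
\begin{proof}
  Let $Q=\mu$ and put $m':=\mu_Z.f(Z,m)$. From $f(m,m)=m$ we get
  $m'\subseteq m$. Hence $f(m',m')\subseteq f(m',m)=m'$, which gives
  $m\subseteq m'$. For $Q=\nu$, reverse the inclusions.
\end{proof}

\section{The modal $\mu$-calculus}
\label{sec:logic}

Fix a finite set of actions $a$ and a countably infinite set of
variables. Formulas are given by
\[
  \phi ::= y\mid\neg y\mid\top\mid\bot\mid\phi\land\phi\mid
  \phi\lor\phi\mid\pos\phi\mid\nec\phi\mid\mu_z.\phi\mid\nu_z.\phi\,,
\]
where $Q_z.\phi$ may be formed only if $\phi$ is \emph{positive} in
$z$, meaning that no free occurrence of $z$ is negated. We identify
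formulas that differ in the names of bound variables, and substitution
avoids capture. As in \cite[\S4]{GS}, the distinguished variable $x$
is not negated: the notation $\phi(x)$ indicates a formula positive in
$x$. Remark~\ref{rem:negated} explains how to drop this convention.

A model $\M$ consists of a set $W$ of states, a relation $R_a$ on $W$
for each action, and a valuation $v$ assigning a subset of $W$ to each
variable. We write $v[z\mapsto Z]$ and $\M[z\mapsto Z]$ for the result
of resetting the value of $z$ to $Z$. The set of states satisfying
$\phi$ is denoted by $\ev{\phi}_\M$, or by $\ev{\phi}_v$ when $W$ and
the relations are understood, and $\M,s\Vdash\phi$ means
$s\in\ev{\phi}_\M$. The Boolean connectives have their usual meaning,
$\pos$ and $\nec$ quantify existentially and universally over
$R_a$-successors, and
$\ev{Q_z.\phi}_v=Q_Z.\ev{\phi}_{v[z\mapsto Z]}$. We write
$\phi\leq\psi$ if $\ev{\phi}_\M\subseteq\ev{\psi}_\M$ for all $\M$,
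and $\phi\equiv\psi$ if equality always holds.

Valuations are ordered by pointwise inclusion. We use three basic
properties of the semantics, see e.g.\ \cite{AN,BW}.

\smallskip\noindent\emph{Monotonicity.} If $u\subseteq v$ and $\phi$
is positive in each variable on which $u$ and $v$ differ, then
$\ev{\phi}_u\subseteq\ev{\phi}_v$.

\smallskip\noindent\emph{Substitution.} If $\theta$ is positive in
$y_1,\dots,y_n$, then
\[
  \ev{\theta[\beta_1/y_1,\dots,\beta_n/y_n]}_v=
  \ev{\theta}_{v[y_1\mapsto\ev{\beta_1}_v,\dots,
    y_n\mapsto\ev{\beta_n}_v]}\,.
\]

\noindent\emph{Invariance under bisimulation.} States related by a
bisimulation satisfy the same formulas. Here a bisimulation is a
relation between two models such that related states satisfy the same
variables and, for each $a$, every $a$-successor of either state is
related to some $a$-successor of the other.

\section{The $\aleph_1$-continuous fragment}
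\label{sec:fragment}

\begin{defi}
  A formula $\phi$ is \emph{$\kappa$-continuous} (in $x$) if, for
  every model $\M$, the map $S\mapsto\ev{\phi}_{\M[x\mapsto S]}$ is
  $\kappa$-continuous.
\end{defi}

\begin{defi}[\cite{FV,GS}]
  For a finite set $X$ of variables, $\C(X)$ is given by
  \begin{equation}
    \label{eq:grammar}
    \phi ::= x\mid\psi\mid\top\mid\bot\mid\phi\land\phi\mid
    \phi\lor\phi\mid\pos\phi\mid\mu_z.\chi\mid\nu_z.\chi\,,
  \end{equation}
  where $x\in X$, $\psi$ is any formula with no free variable in $X$,
  and $\chi\in\C(X\cup\{z\})$. The same grammar without its last
  production defines $\Cz(X)$. We write $\C(x)$ and $\Cz(x)$ when
  $X=\{x\}$.
\end{defi}

Formulas of $\C(X)$ are positive in every variable of $X$. We begin
with the easy direction of the theorem.

\begin{prop}
  \label{prop:sound}
  The formulas of $\C(x)$ are $\aleph_1$-continuous.
\end{prop}
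\begin{proof}
  Fix the states and the relations. Call \emph{$X$-family} an
  $\aleph_1$-directed set of valuations that agree outside $X$. We
  show, by induction on the derivation of $\phi\in\C(X)$, that
  \[
    \ev{\phi}_v\subseteq L:=\bigcup_{u\in V}\ev{\phi}_u
    \qquad\text{for every $X$-family $V$ with pointwise union $v$.}
  \]
  The opposite inclusion holds by monotonicity, so the case $X=\{x\}$
  is the proposition.

  The first four productions are immediate. Disjunction and $\pos$
  commute with unions. For a conjunction, take an upper bound in $V$
  of the two valuations supplied by the induction hypothesis.

  Let $\phi=\mu_z.\chi$. By monotonicity, the valuations
  $u[z\mapsto\ev{\phi}_u]$, $u\in V$, form an $(X\cup\{z\})$-family.
  Its union is $v[z\mapsto L]$, so the induction hypothesis gives
  \[
    \ev{\chi}_{v[z\mapsto L]}\subseteq
    \bigcup_{u\in V}\ev{\chi}_{u[z\mapsto\ev{\phi}_u]}=L\,.
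  \]
  Therefore $\ev{\phi}_v\subseteq L$.

  Let $\phi=\nu_z.\chi$ and put $Z:=\ev{\phi}_v$, so that
  $Z=\ev{\chi}_{v[z\mapsto Z]}$. The valuations $u[z\mapsto C]$, with
  $u\in V$ and $C\subseteq Z$ countable, form an $(X\cup\{z\})$-family
  with union $v[z\mapsto Z]$. By the induction hypothesis we can
  choose, for each $t\in Z$, some $u_t\in V$ and some countable
  $C_t\subseteq Z$ with $t\in\ev{\chi}_{u_t[z\mapsto C_t]}$. Given
  $s\in Z$, let $D$ be the least subset of $Z$ that contains $s$ and
  includes $C_t$ for each $t\in D$. This set is countable, so the
  $u_t$, $t\in D$, have an upper bound $u\in V$. Then
  $D\subseteq\ev{\chi}_{u[z\mapsto D]}$, whence
  $s\in D\subseteq\ev{\phi}_u\subseteq L$.
\end{proof}

\subsection{Decomposing and flattening a formula}

A formula is \emph{box-free} if no operator $\nec$ occurs in it. A
\emph{box formula} is one of the form $\nec\psi$, with $\psi$
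arbitrary. We abbreviate $[\beta_1/y_1,\dots,\beta_n/y_n]$ to
$[\vec\beta/\vec y\,]$.

\begin{lem}
  \label{lem:decomposition}
  From a formula $\phi$ one can compute a box-free formula $\theta$,
  distinct fresh variables $y_1,\dots,y_n$, and box formulas
  $\beta_1,\dots,\beta_n$ such that
  \begin{enumerate}
  \item[(i)] $\theta$ and the $\beta_k$ are positive in every variable
    in which $\phi$ is positive, and in particular in $y_1,\dots,y_n$;
  \item[(ii)] $\phi\equiv\theta[\vec\beta/\vec y\,]$.
  \end{enumerate}
\end{lem}
\begin{proof}
  By induction on $\phi$. For a literal or a constant, take
  $\theta:=\phi$ and $n:=0$. For a box formula, take $\theta:=y_1$ and
  $\beta_1:=\phi$. For $\land$, $\lor$ and $\pos$, decompose the
  immediate subformulas using disjoint sets of fresh variables, apply
  the connective to the box-free parts, and collect the box formulas.

  Finally, let $\phi=Q_z.\psi$ and let $\theta'$, $\vec y$,
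  $\vec\beta'$ be the data for $\psi$, with the $y_k$ distinct from
  $z$. Put
  \[
    \theta:=Q_z.\theta'\,,\qquad\beta_k:=\beta'_k[\phi/z]\,.
  \]
  By (i) for $\psi$, these are well-formed and satisfy (i). To prove
  (ii), fix a model with valuation $v$ and define
  \[
    B_k(Z'):=\ev{\beta'_k}_{v[z\mapsto Z']}\,,\qquad
    f(Z,Z'):=\ev{\theta'}_{v[z\mapsto Z,\,y_1\mapsto B_1(Z'),\dots,
      y_n\mapsto B_n(Z')]}\,.
  \]
  The map $f$ is monotone by (i) for $\psi$, and
  $f(Z,Z)=\ev{\psi}_{v[z\mapsto Z]}$ by (ii) for $\psi$. Thus
  $m:=\ev{\phi}_v$ equals $Q_Z.f(Z,Z)$. Since $\ev{\beta_k}_v=B_k(m)$,
  Lemma~\ref{lem:diagonal} yields
  \[
    \ev{\theta[\vec\beta/\vec y\,]}_v=Q_Z.f(Z,m)=m\,.\qedhere
  \]
\end{proof}

\begin{defi}
  Let $\phi(x)$ be decomposed as in Lemma~\ref{lem:decomposition}. Its
  \emph{flattening} is
  \[
    \phi^\flat:=\theta[\beta_1^\bot/y_1,\dots,\beta_n^\bot/y_n]\,,
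    \qquad\text{where }\beta^\bot:=\beta[\bot/x]\,.
  \]
\end{defi}

The name and the symbol are borrowed from \cite{GS}; our $\phi^\flat$
plays the role that the flattening of the normalized formula plays
there.

\begin{exa}
  Let $\phi:=\mu_z.(x\lor\pos z\lor\nec z)$. Although $x$ is not under
  a box, $\phi$ is not in $\C(x)$, because $z$ is under one. We find
  $\theta=\mu_z.(x\lor\pos z\lor y_1)$ and $\beta_1=\nec\phi$, so
  \[
    \phi^\flat=\mu_z.\bigl(x\lor\pos z\lor
    \nec\,\mu_w.(\bot\lor\pos w\lor\nec w)\bigr)\,.
  \]
\end{exa}

\begin{lem}
  \label{lem:flat}
  For every $\phi(x)$ we have $\phi^\flat\leq\phi$ and
  $\phi^\flat\in\C(x)$.
\end{lem}
\begin{proof}
  By monotonicity $\beta_k^\bot\leq\beta_k$, and hence
  $\phi^\flat\leq\theta[\vec\beta/\vec y\,]\equiv\phi$.

  For the second claim, give the bound variables of $\theta$ fresh
  names, and let $X$ consist of $x$ and any number of these variables.
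  No member of $X$ is negated in $\theta$ or free in a $\beta_k^\bot$.
  So, after the substitution, each literal or constant of $\theta$ is
  a variable in $X$ or a formula with no free variable in $X$, and
  thus belongs to $\C(X)$. The formula $\phi^\flat$ is built from
  these by $\land$, $\lor$, $\pos$, $\mu$ and $\nu$, all of which are
  productions of~\eqref{eq:grammar}.
\end{proof}

\subsection{Layered models}

Let $\M$ be a model with set of states $W$ and valuation $v$. For
$\alpha\leq\kappa$, let $\M_\alpha$ be the model with set of states
$W\times\kappa$, with relations
\[
  (s,i)\mathrel{R_a}(t,j)\quad\text{iff}\quad
  s\mathrel{R_a}t\text{ and }i\leq j\,,
\]
and with valuation
\[
  v_\alpha(x):=v(x)\times\alpha\,,\qquad
  v_\alpha(y):=v(y)\times\kappa\quad\text{for }y\neq x\,.
\]
These models differ only in the value of $x$, which in $\M_\alpha$ is
false from layer $\alpha$ on.

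\begin{lem}
  \label{lem:layers}
  \leavevmode
  \begin{enumerate}
  \item[(i)] $\ev{\psi}_{\M_\kappa}=\ev{\psi}_\M\times\kappa$ for
    every formula $\psi$.
  \item[(ii)] $\ev{\beta}_{\M_\alpha}\subseteq
    \ev{\beta^\bot}_{\M_\kappa}$ for every box formula $\beta(x)$ and
    every $\alpha<\kappa$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Every transition between pairs projects to a transition of $\M$, and
  every transition of $\M$ lifts to each layer. So the projection
  $(t,j)\mapsto t$ is a bisimulation between $\M_\kappa$ and $\M$,
  which proves (i). As transitions never lead to a lower layer, the
  restriction of the projection to the layers $j\geq\alpha$ is
  likewise a bisimulation between $\M_\alpha$ and
  $\M[x\mapsto\emptyset]$.

  For (ii), let $\beta=\nec\psi$, suppose
  $\M_\alpha,(s,i)\Vdash\beta$, and put $j:=\max(i,\alpha)$. Whenever
  $s\mathrel{R_a}t$, we have $\M_\alpha,(t,j)\Vdash\psi$ and therefore
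  $\M[x\mapsto\emptyset],t\Vdash\psi$. This means that
  $\M,s\Vdash\beta^\bot$, and (i) gives
  $\M_\kappa,(s,i)\Vdash\beta^\bot$.
\end{proof}

\subsection{The characterization}

\begin{prop}
  \label{prop:complete}
  If $\phi(x)$ is $\kappa$-continuous, then $\phi\leq\phi^\flat$.
\end{prop}
\begin{proof}
  Let $\M$ be a model and let $\alpha<\kappa$. By
  Lemma~\ref{lem:decomposition}(ii), $\ev{\phi}_{\M_\alpha}$ is the
  value of $\theta$ when $x$ is read as $v(x)\times\alpha$ and each
  $y_k$ as $\ev{\beta_k}_{\M_\alpha}$. Similarly,
  $\ev{\phi^\flat}_{\M_\kappa}$ is the value of $\theta$ when $x$ is
  read as $v(x)\times\kappa$ and each $y_k$ as
  $\ev{\beta_k^\bot}_{\M_\kappa}$, the other variables being
  unchanged. Since $\theta$ is positive in $x$ and in the $y_k$,
  Lemma~\ref{lem:layers}(ii) and monotonicity give
  \begin{equation}
    \label{eq:key}
    \ev{\phi}_{\M_\alpha}\subseteq\ev{\phi^\flat}_{\M_\kappa}\,.
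  \end{equation}
  The sets $v(x)\times\alpha$, $\alpha<\kappa$, form a
  $\kappa$-directed set with union $v(x)\times\kappa$. So, by
  continuity and Lemma~\ref{lem:layers}(i),
  \[
    \ev{\phi}_\M\times\kappa=\ev{\phi}_{\M_\kappa}
    =\bigcup_{\alpha<\kappa}\ev{\phi}_{\M_\alpha}
    \subseteq\ev{\phi^\flat}_{\M_\kappa}
    =\ev{\phi^\flat}_\M\times\kappa\,.\qedhere
  \]
\end{proof}

We have reached the theorem of Gouveia and Santocanale.

\begin{thm}
  \label{thm:main}
  For each formula $\phi(x)$, the formula $\phi^\flat$ is computable
  from $\phi$ and belongs to $\C(x)$, and the following are
  equivalent:
  \begin{enumerate}
  \item[(a)] $\phi$ is $\kappa$-continuous for some infinite regular
    cardinal $\kappa$;
  \item[(b)] $\phi\equiv\phi^\flat$;
  \item[(c)] $\phi$ is equivalent to a formula of $\C(x)$;
  \item[(d)] $\phi$ is $\aleph_1$-continuous.
  \end{enumerate}
\end{thm}
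\begin{proof}
  The claims about $\phi^\flat$, and with them the implication from
  (b) to (c), come from Lemmas~\ref{lem:decomposition}
  and~\ref{lem:flat}. Proposition~\ref{prop:complete} and
  Lemma~\ref{lem:flat} show that (a) implies (b), and
  Proposition~\ref{prop:sound} shows that (c) implies (d). Finally,
  (d) is a case of (a).
\end{proof}

The two consequences drawn in \cite{GS} follow, each with the help of
the same external result as there.

\begin{cor}
  Up to equivalence, the $\kappa$-continuous formulas $\phi(x)$ are
  those of $\Cz(x)$ if $\kappa=\aleph_0$, and those of $\C(x)$ if
  $\kappa$ is uncountable.
\end{cor}
\begin{proof}
  The statement for $\aleph_0$ is Fontaine's theorem
  \cite{Fontaine08}. If $\kappa$ is uncountable, then
  $\kappa$-directed sets are $\aleph_1$-directed. So
  $\kappa$-continuity follows from (d) and implies (a).
\end{proof}

\begin{cor}
  It is decidable whether a given formula $\phi(x)$ is
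  $\kappa$-continuous for some $\kappa$.
\end{cor}
\begin{proof}
  Satisfiability in the modal $\mu$-calculus is decidable \cite{SE},
  hence so is condition (b).
\end{proof}

\begin{rem}
  Inclusion~\eqref{eq:key} was proved without assuming continuity.
  This identifies $\phi^\flat$, for an arbitrary $\phi(x)$, as the
  greatest formula below $\phi$ that is $\kappa$-continuous for some
  $\kappa$. Indeed, if $\gamma\leq\phi$ and $\gamma$ is
  $\kappa$-continuous, then
  \[
    \ev{\gamma}_{\M_\kappa}
    =\bigcup_{\alpha<\kappa}\ev{\gamma}_{\M_\alpha}
    \subseteq\bigcup_{\alpha<\kappa}\ev{\phi}_{\M_\alpha}
    \subseteq\ev{\phi^\flat}_{\M_\kappa}\,,
  \]
  so $\gamma\leq\phi^\flat$ by Lemma~\ref{lem:layers}(i).
\end{rem}

\begin{rem}
  \label{rem:negated}
  Formulas in which $x$ occurs negated can be handled with the Lyndon
  theorem of D'Agostino and Hollenberg \cite{DH}: a formula that is
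  monotone in $x$ on all models is equivalent to one positive in $x$.
  Monotonicity of $\phi$ is decidable, as it amounts to
  $\phi\leq\phi'$, where $\phi'$ has $x\lor y$ in place of $x$ and
  $\neg x\land\neg y$ in place of $\neg x$, for a fresh $y$. If $\phi$
  is monotone, search for a positive equivalent and let $\psi$ be its
  flattening. Otherwise $\phi$ is not $\kappa$-continuous for any
  $\kappa$, and we let $\psi:=\bot$. In both cases
  Theorem~\ref{thm:main} holds with $\psi$ in place of $\phi^\flat$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AN} A.~Arnold and D.~Niwi\'nski.
  \emph{Rudiments of $\mu$-calculus}.
  Studies in Logic and the Foundations of Mathematics 146,
  North-Holland, 2001.

\bibitem{BW} J.~Bradfield and I.~Walukiewicz.
  The mu-calculus and model checking.
  In \emph{Handbook of Model Checking}, pages 871--919. Springer, 2018.

\bibitem{DH} G.~D'Agostino and M.~Hollenberg.
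  Logical questions concerning the $\mu$-calculus: interpolation,
  Lyndon and {\L}o\'s--Tarski.
  \emph{J. Symbolic Logic}, 65(1):310--332, 2000.

\bibitem{Fontaine08} G.~Fontaine.
  Continuous fragment of the mu-calculus.
  In \emph{CSL 2008}, Lecture Notes in Computer Science 5213,
  pages 139--153. Springer, 2008.

\bibitem{FontaineThesis} G.~Fontaine.
  \emph{Modal fixpoint logic: some model theoretic questions}.
  PhD thesis, Universiteit van Amsterdam, ILLC Dissertation Series
  DS-2010-09, 2010.

\bibitem{FV} G.~Fontaine and Y.~Venema.
  Some model theory for the modal $\mu$-calculus: syntactic
  characterisations of semantic properties.
  \emph{Log. Methods Comput. Sci.}, 14(1:14), 2018. arXiv:1801.05994.

\bibitem{GS} M.~J. Gouveia and L.~Santocanale.
  $\aleph_1$ and the modal $\mu$-calculus.
  \emph{Log. Methods Comput. Sci.}, 15(4):1:1--1:34, 2019.
  arXiv:1704.03772. Conference version in \emph{CSL 2017}.

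\bibitem{Kozen} D.~Kozen.
  Results on the propositional $\mu$-calculus.
  \emph{Theoret. Comput. Sci.}, 27:333--354, 1983.

\bibitem{San} L.~Santocanale.
  $\mu$-bicomplete categories and parity games.
  \emph{RAIRO Theor. Inform. Appl.}, 36(2):195--227, 2002.

\bibitem{SE} R.~S. Streett and E.~A. Emerson.
  An automata theoretic decision procedure for the propositional
  mu-calculus.
  \emph{Inform. and Comput.}, 81(3):249--264, 1989.

\bibitem{Tarski} A.~Tarski.
  A lattice-theoretical fixpoint theorem and its applications.
  \emph{Pacific J. Math.}, 5:285--309, 1955.

\end{thebibliography}

\end{document}
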